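# Positive solutions of critical competitive elliptic systems: infinite multiplicity for every coupling, and rigidity in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the purely critical competitive system in $\mathbb R^N$, $N\ge4$, has positive solutions of arbitrarily large energy, for any number of components and any fixed coefficients and exponents. The same holds for $N=3$ if every coupling term has an exponent smaller than 2. For two equations this condition is sharp: in all remaining cases, the positive solution is unique up to translations and dilations when the competition is weak.

## 1. Introduction

Let $N\ge3$, $M\ge2$, $p=\frac{2N}{N-2}$ and $\nu=\frac{N-2}2$. We study
$$-\Delta u_i=\mu_i|u_i|^{p-2}u_i-\sum_{j\ne i}\kappa_{ij}\alpha_{ij}|u_i|^{\alpha_{ij}-2}u_i|u_j|^{\alpha_{ji}},\qquad u_i\in D^{1,2}(\mathbb R^N),\quad 1\le i\le M,\tag{S}$$
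where $\mu_i>0$, $\kappa_{ij}=\kappa_{ji}>0$, $\alpha_{ij}>1$ and $\alpha_{ij}+\alpha_{ji}=p$. For $M=2$ we write $\kappa,\alpha,\beta$ for $\kappa_{12},\alpha_{12},\alpha_{21}$. This is the system of Clapp and Pistoia [CP], with $\lambda=-\kappa$. As in [CP, CS], positivity is meant in the weak sense: a *positive solution* has $u_i\ge0$ and $u_i\not\equiv0$ for every $i$.

### Known results

- For $M=2$, $N\ge4$ and $\alpha,\beta\le2$, [CP, Theorem 1.1] gives a positive solution for each $\kappa$ and each admissible symmetry group. If $\mu_1=\mu_2$, $\alpha=\beta$ and $\kappa\ge\mu_1/\alpha$, it gives infinitely many fully nontrivial solutions, with no information on their sign.
- Clapp and Szulkin [CS] removed these restrictions. For all $N$, $M$ and all coefficients there is an unbounded sequence of fully nontrivial solutions, of which *one* is known to be positive.
- For $\mu_i=1$ and $\alpha=\beta$, solutions with $k$ bubbles in one component exist in limiting regimes that depend on $k$. They were built for $N=4$ and small $\kappa$ by Chen, Medina and Pistoia [CMP], for $N\ge5$ and small $\kappa$ by Ceresa Dussel, Medina and Pistoia [CDMP], and for $N=3$ and large $\kappa$ by Fernández, Medina and Pistoia [FMP]. The papers [CMP, FMP] also treat certain symmetric systems with $M\ge3$. These results do not give infinitely many solutions of a fixed system. The case of fixed coupling and large $k$ is raised, and left open, in [CMP, §1].
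- Other solutions come from bifurcation [GGT], from symmetries that permute identical components [CFS], and from Kelvin invariance [SS].
- Guo, Li and Wei [GLW] stated that for $N=3$, $\alpha=\beta=3$ and any $\kappa>0$ there are infinitely many positive nonradial solutions. A gap in the proof is pointed out in [FMP, §1].

### New results

Let $S$ be the best Sobolev constant and $e_i=\frac1N\mu_i^{-\nu}S^{N/2}$. The energy of a solution is $E(u)=\frac1N\sum_i\int|\nabla u_i|^2$. The group $G_k=\mathbb Z_k\times O(N-1)$ acts on $\mathbb S^N\subset\mathbb R^2\times\mathbb R^{N-1}$, and hence conformally on $\mathbb R^N$.

**Theorem A.** *Assume that $N\ge4$, or that $N=3$ and $\min\{\alpha_{ij},\alpha_{ji}\}<2$ for all $i\neq j$. Then for every large $k$, (S) has a $G_k$-invariant positive solution $u^k$, and*
$$E(u^k)=k\min_ie_i+m+o(1)\qquad(k\to\infty)$$
*for a constant $m$. In particular, (S) has infinitely many conformally inequivalent positive solutions.*

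For the cubic system in $\mathbb R^4$, all components are strictly positive by the strong maximum principle.

**Theorem B.** *Let $N=3$, $M=2$ and $\alpha,\beta\ge2$. There is $\kappa_0=\kappa_0(\mu_1,\mu_2,\alpha)>0$ such that for $0<\kappa<\kappa_0$, (S) has exactly one positive solution up to translations and dilations. Its components are multiples of the same bubble.*

Theorem B assumes no symmetry and no uniform energy bound. It shows that the statement of [GLW] is false for weak competition.

**Corollary.** *For $M=2$, (S) has infinitely many conformally inequivalent positive solutions for every $\kappa>0$ if and only if $N\ge4$ or $\min\{\alpha,\beta\}<2$.*

### Method

Theorem A comes from a mountain pass that starts at a set of highly concentrated functions. A Pohozaev identity on the neck between a bubble and the other components shows that the energy can be decreased without leaving that set. We obtain the symmetry and energy of the solutions, and make no claim about their profile. Theorem B combines the same identity with a minimal spanning tree of the bubbles in hyperbolic space.

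Several ingredients are borrowed. The polygon of bubbles comes from [dPMPP], the energy gain from many bubbles from [BC], and the reduced functional from [CS]. Sign arguments in Pohozaev identities go back to Schoen; see [LZ, DH].

## 2. Preliminaries

We pass to subsequences freely and often omit the sequence index. We write $a\asymp b$ if $a/b$ lies between two positive constants.

Let $L=-\Delta_{\mathbb S^N}+\frac{N(N-2)}4$ and $H=H^1(\mathbb S^N)$, with $\|w\|^2=\int wLw$. In a stereographic chart put $\psi=(2/(1+|x|^2))^\nu$. The map $w\mapsto u=\psi w$ is an isometry from $H$ onto $D^{1,2}(\mathbb R^N)$. Moreover $-\Delta u=\psi^{p-1}Lw$ and $dV=\psi^pdx$. Set
$$F(t)=\frac1p\sum_i\mu_i(t_i^+)^p-\sum_{i<j}\kappa_{ij}(t_i^+)^{\alpha_{ij}}(t_j^+)^{\alpha_{ji}},$$
$$E(u)=\frac12\sum_i\|u_i\|^2-\int F(u),\qquad B_i(u)=\int u_i\,\partial_iF(u).$$
Then $E\in C^1(H^M)$, and its critical points are the nonnegative solutions of (S).

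The *bubbles* are
$$U_a(x)=[N(N-2)]^{\nu/2}\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^\nu,\qquad a=(\xi,\delta)\in\mathbb H=\mathbb R^N\times(0,\infty).$$
They satisfy $-\Delta U_a=U_a^{p-1}$ and $\|U_a\|^2=\int U_a^p=S^{N/2}$. Möbius maps act on the parameter $a$ as isometries of the hyperbolic space $\mathbb H$.

We use Lions' concentration–compactness and vanishing lemmas and the Brezis–Lieb lemma [L, W], as well as the following standard facts.

**(F1)** (Moser iteration.) Suppose $0\le w\in H^1(B_{2s})$, $-\Delta w\le Kw^{p-1}$ and $|w|_{L^p(B_{2s})}\le\varepsilon_0(K,N)$. Then $\sup_{B_s}w\le Cs^{-\nu}|w|_{L^p(B_{2s})}$. This holds in $\mathbb R^N$, and on $\mathbb S^N$ for $s\le1$. In particular, all solutions below are bounded on $\mathbb S^N$, hence $C^2$.

**(F2)** ([CGS], [St].) Every positive classical solution of $-\Delta u=u^{p-1}$ in $\mathbb R^N$ is a bubble. If $w_n$ is bounded in $H$ and $Lw_n-\mu(w_n^+)^{p-1}\to0$ in $H^{-1}$, then
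$$w_n=\mu^{-\nu/2}\sum_{l=1}^{n_0}U_{a_{l,n}}+o(1)\quad\text{in }H,$$
where $n_0\ge0$ and the mutual hyperbolic distances of the $a_{l,n}$ tend to infinity.

Let $\Gamma(x)=c_N|x|^{2-N}$ be the Newton kernel and $D=x\cdot\nabla+\nu$. A direct computation gives
$$K(x,y):=D_x\Gamma(x-y)=\nu c_N\frac{|y|^2-|x|^2}{|x-y|^N}.$$
This kernel is antisymmetric. Hence, for bounded $f$,
$$\int_{B_r}f\,D\big(\Gamma*(f1_{B_r})\big)=0.\tag{1}$$

### The reduced functional

Let $G_\infty=SO(2)\times O(N-1)$. For $k\le\infty$ let $H_k\subset H$ be the space of $G_k$-invariant functions. All $G_\infty$-orbits are infinite, and every finite $G_k$-orbit has exactly $k$ points. Put
$$\mathcal N_k=\{w\in H_k^M:\ 0<\|w_i\|^2=B_i(w)\text{ for all }i\}.$$
For $u\in(H_k\setminus\{0\})^M$ write $su=(s_1u_1,\dots,s_Mu_M)$ and define
$$\Psi(u)=\sup_{s\in[0,\infty)^M}E(su).$$

**Lemma 1** (cf. [CS]). *The functional $\Psi$ is lower semicontinuous, and $\{\Psi<\infty\}$ is open. On this set the supremum is attained at a unique $s(u)$, we have $s(u)u\in\mathcal N_k$, and $\Psi$ is $C^1$ with $\Psi'(u)v=E'(s(u)u)[s(u)v]$. If all $B_i(u)>0$, then*
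$$\Psi(u)\le\frac1N\sum_i\|u_i\|^NB_i(u)^{-\nu}.\tag{2}$$

*Proof.* A supremum of continuous functions is lower semicontinuous. With $t_i=s_i^p$ we have $E(su)=\frac12\sum\|u_i\|^2t_i^{2/p}+h_u(t)$, where $h_u$ is concave and homogeneous of degree one. So $\Psi(u)<\infty$ if and only if $h_u<0$ on the unit simplex, which is an open condition.

In that case strict concavity gives a unique maximizer, which depends continuously on $u$. It has all $t_i>0$, since $t^{2/p}$ has infinite slope at $0$. The formula for $\Psi'$ follows from
$$E(s(u)(u+v))-E(s(u)u)\le\Psi(u+v)-\Psi(u)\le E(s(u+v)(u+v))-E(s(u+v)u).$$
Finally, Young's inequality gives $E(su)\le\sum_i\big(\frac12s_i^2\|u_i\|^2-\frac1ps_i^pB_i(u)\big)$, which implies (2). ∎

For $k\le\infty$ define
$$m_k^i=\inf\Big\{\frac1N\sum_j\|z_j\|^2:\ z\in H_k^M,\ z_i=0,\ 0<\|z_j\|^2\le B_j(z)\text{ for }j\ne i\Big\}.$$
Functions with disjoint supports show that $m_k^i\le m_\infty^i<\infty$. Deleting a component does not decrease the other $B_j$. Together with Sobolev's inequality, this gives for $w\in\mathcal N_k$ and all $i$
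$$Ne_i\le\|w_i\|^2\le\mu_i|w_i^+|_p^p,\qquad E(w)=\frac1N\sum_j\|w_j\|^2\ge\frac1N\|w_i\|^2+m_k^i.\tag{3}$$

**Lemma 2.**

(a) *If $y_n\rightharpoonup0$ in $H_k$, $\|y_n\|^2\le\mu|y_n|_p^p+o(1)$ and $\|y_n\|^2\to X>0$, then $X\ge k\mu^{-\nu}S^{N/2}$.*

(b) *$m_k^i\to m_\infty^i$ as $k\to\infty$.*

*Proof.* (a) By concentration–compactness, $|y_n|^p$ converges to an atomic measure with masses $\omega_x$, and $X\ge S\sum\omega_x^{2/p}$. Let $\omega=\sum\omega_x$. Invariance gives $\omega_x\le\omega/k$, so $X\ge Sk^{2/N}\omega^{2/p}$. Combine this with $X\le\mu\omega$.

(b) Take almost minimizers $z^k$ for $m_k^i$. They are bounded. Their weak limit $z$ and the limit measures of $|z_j^k|^p$ are $G_\infty$-invariant, because each element of $G_\infty$ is a limit of elements of $G_k$. These measures therefore have no atoms, and $z^k\to z$ in $L^p$. Since $\mu_j|z_j^k|_p^p\ge Ne_j$ for $j\ne i$, the limit $z$ is admissible for $m_\infty^i$. Hence $m^i_\infty\le\liminf m^i_k$. ∎

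Label the components so that $e_1=\min e_i$ and $m:=m_\infty^1=\min\{m_\infty^i:e_i=e_1\}$. Then
$$b_k:=\min_i(ke_i+m_k^i)=ke_1+m+o(1).\tag{4}$$

To measure concentration, fix $q=\frac{2N-1}{N-2}\in(2,p)$ and set
$$\rho_i(u)=\frac{\int(u_i^+)^q}{|u_i^+|_p^q},\qquad\rho=\min_i\rho_i .$$
Like $\Psi$, these are unchanged when the components are multiplied by positive constants.

## 3. A path of low energy

**Lemma 3.** *Let $\varepsilon>0$. For all large $k$ there is a continuous path $u^\delta\in(H_k\setminus\{0\})^M$, $0<\delta\le\delta_k$, such that*
$$\Psi(u^\delta)\le b_k+\varepsilon,\qquad\Psi(u^{\delta_k})<b_k,\qquad\lim_{\delta\to0}\rho(u^\delta)=0.$$

*Proof.* Truncate the positive part of an almost minimizer for $m_\infty^1$. This gives a bounded $z=(0,z_2,\dots,z_M)\in H_\infty^M$ with $B_j(z)>0$ for $j\ge2$ and
$$\frac1N\sum_{j\ge2}\|z_j\|^NB_j(z)^{-\nu}<m+\varepsilon/2 .$$

Let $A_k=k^{N-3}$ if $N\ge4$, and $A_k=\log k$ if $N=3$. Define $\delta_k$ by $k^2\delta_k^{N-2}A_k=\sqrt{\log k}$. Then $k\delta_k^\nu\to0$ and $k\delta_k\to0$. The estimates below are uniform in $\delta\le\delta_k$ as $k\to\infty$.

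Let $\{\xi_1,\dots,\xi_k\}$ be a finite $G_k$-orbit. Let $U_l\in H$ correspond to $U_{(0,\delta)}$ in the chart centred at $\xi_l$. Then $U_l\asymp\delta^{-\nu}t_l^{2\nu}$, where $t_l=\delta/(\delta+\operatorname{dist}(\cdot,\xi_l))$. Put
$$W=\sum_lU_l,\qquad u^\delta=(W,z_2,\dots,z_M).$$
For fixed $k$, $\rho_1(u^\delta)\to0$ as $\delta\to0$.

*Coupling terms.* We have $\sum_lt_l^\nu\le1+C(k\delta)^\nu\sum_{l<k}l^{-\nu}\le C$. For $1<a<p-1$, Jensen's inequality then gives $W^a\le C\delta^{-\nu a}\sum_lt_l^{\nu(a+1)}$. Since $\nu(a+1)<N$, we get $\int W^a\le Ck\delta^\nu\to0$. All $\alpha_{1j}$ lie in this range, so
$$B_1(u^\delta)=\mu_1\int W^p+o(1),\qquad B_j(u^\delta)=B_j(z)+o(1)\quad(j\ge2).$$

*Interaction of the bubbles.* We have $\|W\|^2=kS^{N/2}+I$, where $I=\sum_{l\ne l'}\int U_l^{p-1}U_{l'}$. Work in the chart centred at $\xi_l$. Fix $R$ so that $\mathcal B_l=\{|x|<R\delta\}$ carries nine tenths of $\int U_l^{p-1}dx=c\delta^\nu$.

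Since $U_{l'}$ is superharmonic, $\int U_l^{p-1}U_{l'}\le U_{l'}(0)\int U_l^{p-1}dx$. On $\mathcal B_l$ we have $U_{l'}=(1+O(k\delta))U_{l'}(0)$. Therefore
$$\int_{\mathcal B_l}U_l^{p-1}U_{l'}\ge\frac34\int U_l^{p-1}U_{l'},\qquad I\asymp k^2\delta^{N-2}A_k.$$

The balls $\mathcal B_l$ are disjoint. We have $W^p\ge\sum_{l'}U_{l'}^p$ everywhere, and on $\mathcal B_l$ we use the stronger inequality $W^p\ge\sum_{l'}U_{l'}^p+pU_l^{p-1}(W-U_l)$. This gives $\int W^p\ge kS^{N/2}+\frac{3p}4I$. Since $I^2/k\to0$, (2) yields
$$\Psi(u^\delta)\le ke_1-\tfrac14\mu_1^{-\nu}I+m+\varepsilon/2+o(1).$$
At $\delta=\delta_k$ we have $I\to\infty$. The lemma follows from (4). ∎

**In Sections 4–6 we fix $\varepsilon\in(0,e_1)$, and $k$ so large that Lemma 3 applies and $b_k+e_1<2ke_1$.** Constants may now depend on $k$.

## 4. Concentrating sequences

Suppose $w_n\in\mathcal N_k$, $E(w_n)\le b_k+e_1$ and $\rho_i(w_n)\to0$. Then $w_{n,i}^+\rightharpoonup0$, so (3) and Lemma 2(a) give
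$$\liminf\|w_{n,i}\|^2\ge Nke_i,\qquad\liminf E(w_n)\ge b_k.\tag{5}$$
Since $b_k+e_1<2ke_1$, this cannot happen for two indices at once. So there is $\tau_0>0$ such that, at each point of $\{\Psi<b_k+e_1\}$, at most one $\rho_i$ is smaller than $\tau_0$. In particular, $\rho$ is $C^1$ on $\{\Psi<b_k+e_1,\ \rho<\tau_0\}$.

Call a sequence $w_n\in\mathcal N_k$ with $E(w_n)\le b_k+e_1$ *admissible* if, for some index $i$ and numbers $\theta_n,\sigma_n\ge0$,
$$\begin{aligned}Lw_j&=\partial_jF(w)+o(1)\qquad(j\ne i),\\ Lw_i&=\partial_iF(w)+\theta(w_i^+)^{p-1}-\sigma(w_i^+)^{q-1}+o(1),\\ \theta\textstyle\int(w_i^+)^p&=\sigma\textstyle\int(w_i^+)^q,\end{aligned}\tag{6}$$
with errors measured in $H^{-1}$. Testing with the negative parts shows that they tend to zero in $H$.

**Lemma 4.** *Let $w_n\rightharpoonup\bar w$ be admissible. Either let $j\ne i$ and $\mu=\mu_j$; or let $j=i$, assume that $\theta_n,\sigma_n$ converge, and let $\mu=\mu_i+\lim\theta_n$. Then $\|\bar w_j\|^2\le\mu|\bar w_j|_p^p$. If $w_{n,j}$ does not converge strongly, then along a subsequence*
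$$\lim\|w_{n,j}\|^2\ge\|\bar w_j\|^2+k\mu^{-\nu}S^{N/2}.$$

*Proof.* For the first claim, test the limit equation with $\bar w_j$.

For the second, test the $j$-th equation with $y_n=w_{n,j}-\bar w_j$. The subcritical term tends to zero. Each coupling term is a negative multiple of
$$\int(w_{n,j}^+)^{\alpha_{jl}}(w_{n,l}^+)^{\alpha_{lj}}-\int\bar w_j^{\alpha_{jl}}\bar w_l^{\alpha_{lj}}+o(1),$$
so it is at most $o(1)$ by Fatou's lemma. The Brezis–Lieb lemma now gives $\|y_n\|^2\le\mu|y_n|_p^p+o(1)$. Apply Lemma 2(a). ∎

**Lemma 5.** *Let $w_n$ be admissible with $\rho_i(w_n)\to0$. Then $\theta_n\to0$. Along a subsequence, the components $w_{n,j}$ with $j\ne i$ converge strongly to nonzero limits, and*
$$w_{n,i}=\mu_i^{-\nu/2}\sum_{l=1}^kU_{l,n}+o(1)\quad\text{in }H.$$
*The bubbles have a common scale $\delta_n\to0$, and their centres converge to $k$ distinct points of $\mathbb S^N$.*

*Proof.* Strong convergence for $j\ne i$ follows from (5), Lemma 4 and $b_k+e_1<2ke_1$. The limits are nonzero by (3). Write $w=w_{n,i}^+\rightharpoonup0$. The coupling terms in its equation then tend to zero in $L^{p/(p-1)}$, so
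$$Lw+\sigma w^{q-1}=(\mu_i+\theta)w^{p-1}+o(1).\tag{7}$$

*Step 1: $\theta\to0$.* Otherwise we may assume $\eta:=1/\theta\to\bar\eta\in[0,\infty)$. Define $T$ by $T^{p-q}=\int w^p/\int w^q$, so that $T\to\infty$. Then
$$\eta Lw+T^{p-q}w^{q-1}=(1+\eta\mu_i)w^{p-1}+o(1).$$
Test with $\min\{w,tT\}$, where $t>0$ is fixed. The first term is nonnegative. For a small fixed $t_0$, the part of the right side from $\{w\le t_0T\}$ is at most half of the second term. The remaining part is at most $Ct/t_0$. Thus
$$T^{p-q}\int_{\{w\le tT\}}w^q\le Ct+o(1).$$

Dilate the sphere by the factor $T^{1/\nu}$ and put $\omega=w/T$. Then $\int|\nabla\omega|^2$ and $\int\omega^p$ are bounded, and
$$\int\omega^q=\int\omega^p\ge c>0,\qquad\int_{\{\omega\le t\}}\omega^q\le Ct+o(1).$$
For small $t$, the functions $(\omega-t/2)^+$ are therefore bounded in $H^1$ and do not tend to zero in $L^q$. By the vanishing lemma, after recentring, $\omega$ has a nonzero weak limit $\bar\omega\in D^{1,2}\cap L^q(\mathbb R^N)$. It solves
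$$-\bar\eta\Delta\bar\omega+\bar\omega^{q-1}=(1+\bar\eta\mu_i)\bar\omega^{p-1}.$$
If $\bar\eta=0$, then $\bar\omega$ takes only the values $0$ and $1$, which is impossible in $D^{1,2}\setminus\{0\}$. If $\bar\eta>0$, Pohozaev's identity gives $(N/q-\nu)\int\bar\omega^q=0$, which is also impossible.

*Step 2: $\sigma w^{q-1}\to0$ in $H^{-1}$.* Let $\varphi\ge0$, $\|\varphi\|\le1$ and $\Lambda>0$. Put $\chi=(\varphi-\Lambda w)^+$. Then $\int w^{p-1}\chi\le C\Lambda^{1-p}$ and $-\nabla w\cdot\nabla\chi\le|\nabla\varphi|^2/(4\Lambda)$. Testing (7) with $\chi$ and using $\varphi\le\Lambda w+\chi$, we get
$$\sigma\int w^{q-1}\varphi\le\Lambda\theta\int w^p+C\Lambda^{1-p}+\frac1{4\Lambda}+o(1),$$
uniformly in $\varphi$. Let $n\to\infty$ and then $\Lambda\to\infty$.

*Step 3.* By (F2), $w$ is asymptotically a sum of $n_0\ge1$ concentrating bubbles. The energy bound gives $n_0<2k$. The limit measure of $w^p$ is $G_k$-invariant and consists of $n_0$ equal atoms, counted with multiplicity. Hence $n_0=k$, with one bubble at each point of an orbit. By invariance, the bubbles may be taken to be rotations of one of them. ∎

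## 5. Exact solutions do not concentrate

The hypothesis of Theorem A on $N$ and the exponents is used only here.

**Proposition 6.** *Under the hypothesis of Theorem A, no admissible sequence with $\rho_i(w_n)\to0$ solves (6) with zero error terms.*

*Proof.* Suppose such a sequence exists, and apply Lemma 5. Write $w=w_{n,i}$, and $z_j=w_{n,j}\to\bar z_j$ for $j\ne i$.

By (F1), the $z_j$ are uniformly bounded. Their limits solve the system without the $i$-th component, so $\bar z=\sum_j\bar z_j$ satisfies $L\bar z+C\bar z\ge0$. By the strong maximum principle,
$$\sum_j\bar z_j>0\quad\text{everywhere}.\tag{8}$$

**Step 1: a pointwise bound.** Let $d(x)$ be the distance from $x$ to the set of the $k$ centres, and put $\ell=\delta+d$. We claim that
$$w\le C\delta^\nu\ell^{2-N}.\tag{9}$$
By (F1) and Lemma 5, $w\le C\delta^{-\nu}$. For the same reason, given $t>0$ there is $R$ such that $w^{p-2}\le t\ell^{-2}$ on $\{d\ge R\delta\}$ for large $n$.

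The Green function of $L$ is comparable to $\operatorname{dist}^{2-N}$. Hence
$$L^{-1}\ell^{-b}\le C\ell^{2-b}\quad(2<b<N),\qquad L^{-1}\ell^{-b}\le C\delta^{N-b}\ell^{2-N}\quad(b>N).$$
Fix $a$ with $N/(p-1)<a<N-2$, and let $\Lambda=\sup w/(\delta^{a-\nu}\ell^{-a})$. From $w\le CL^{-1}w^{p-1}$ and the first estimate we get $\Lambda\le C_R+Ct\Lambda$. Choosing $t$ small shows that $\Lambda$ is bounded. The second estimate, with $b=a(p-1)$, now gives (9).

**Step 2: the neck.** Pass to the stereographic chart centred at one of the centres. Write $u$ for $\psi w$, and keep the names $z_j,\bar z_j$ for the other transformed functions. Put $r=\sqrt\delta$. On a fixed small ball $B_{r_0}$ we have
$$u\le C\Big(\frac r{\delta+|x|}\Big)^{N-2},$$
so $u$ is bounded for $r/2\le|x|\le r_0$. The equations are
$$-\Delta u=f_i=(\mu_i+\theta)u^{p-1}-h,\qquad h=\sum_j\kappa_{ij}\alpha_{ij}u^{\alpha_{ij}-1}z_j^{\alpha_{ji}}+\sigma\psi^{p-q}u^{q-1},$$
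$$-\Delta z_j=f_j=O(1)-g_j,\qquad g_j=\kappa_{ij}\alpha_{ji}u^{\alpha_{ij}}z_j^{\alpha_{ji}-1}.$$
Set $\gamma_j=\int_{B_r}g_j$.

By Lemma 5, (9) and the choice of $q$,
$$\int_{B_\delta}u^{p-1}\asymp\int_{B_r}u^{p-1}\asymp r^{N-2},\qquad\int_{B_\delta}u^q\ge cr,\qquad\int_{B_r}u^{q-1}\le Cr^{N-1}.$$
The last line of (6) and $\theta\to0$ now give $\sigma r\to0$. For $0<a<p-1$ and any $t>0$ we have $u^a\le tu^{p-1}+C_t$. It follows that
$$\int_{B_r}h=o(r^{N-2}),\qquad\gamma_j=o(r^{N-2}).\tag{10}$$

Define $\Pi_i=\int_{B_r}f_iDu$ and $\Pi_j=\int_{B_r}f_jDz_j$. For a potential $\tilde F$ homogeneous of degree $p$ we have $\nabla\tilde F(v)\cdot Dv=\operatorname{div}(x\tilde F(v))$. Integration by parts therefore gives
$$\Pi_i+\sum_{j\ne i}\Pi_j=O((1+\sigma)r^N)+\sigma\int_{B_r}\Big[\Big(\frac Nq-\nu\Big)\psi^{p-q}+\frac{x\cdot\nabla\psi^{p-q}}q\Big]u^q\ \ge\ -Cr^N,\tag{11}$$
because the last integral is at least $cr$.

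**Step 3: upper bound for $\Pi_i$.** By (1),
$$\Pi_i=\int_{|y|>r}f_i(y)J(y)\,dy,\qquad J(y)=\int_{B_r}K(x,y)f_i(x)\,dx.$$
For $|x|<r/2$ and $|y|>r$ we have $K\asymp|y|^{2-N}$. The region $r/2<|x|<r$ contributes $O((1+\sigma)r^N)|y|^{2-N}$ to $J$. By (10), we conclude that $J(y)\asymp r^{N-2}|y|^{2-N}$.

By (9),
$$\int_{r<|y|<r_0}|y|^{2-N}u^{p-1}\le Cr^2,\qquad\int_{|y|>r_0}|y|^{2-N}u^{p-1}\le C\int_{\mathbb S^N}w^{p-1}\le Cr^{N-2}.$$
Therefore
$$\Pi_i\le C(r^N+r^{2N-4})-cr^{N-2}\int_{|y|>r}|y|^{2-N}h.\tag{12}$$

**Step 4: upper bound for $\Pi_j$.** Split $z_j=z_j^{\rm in}+z_j^{\rm out}$, where $z_j^{\rm in}=\Gamma*(f_j1_{B_r})$. By (10), both $z_j^{\rm in}$ and $z_j^{\rm in}(r\,\cdot)$ tend to zero in $L^1_{\rm loc}$. Also $z_j^{\rm in}\to0$ uniformly away from the origin.

The function $f_j$ is bounded on $r<|y|<r_0$, and
$$\int_{|y|>r_0}|y|^{2-N}|f_j|\le C\int_{\mathbb S^N}(1+w^{p-1})\le C.$$
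So $z_j^{\rm out}$ is bounded in $C^1(B_{r_0/2})$, and it converges uniformly to $\bar z_j$ there. By (1),
$$\Pi_j=\int_{B_r}f_jDz_j^{\rm out}\le Cr^N-\big(\nu z_j^{\rm out}(0)-Cr\big)\gamma_j .\tag{13}$$
Moreover $0\le z_j(0)\le z_j^{\rm out}(0)+Cr^2-cr^{2-N}\gamma_j$. Hence, for every $j\ne i$,
$$\Pi_j\le Cr^N+Cr\gamma_j-cr^{2-N}\gamma_j^2\le C'r^N.$$

By (8), we can now fix $j$ with $\bar z_j(0)>0$. Write $\alpha=\alpha_{ij}$ and $\beta=\alpha_{ji}$. For this index, (13) gives $\Pi_j\le Cr^N-c\gamma_j$. Combining these bounds with (11) and (12), we obtain
$$\gamma_j+r^{N-2}\int_{|y|>r}|y|^{2-N}h\le C(r^N+r^{2N-4}).\tag{14}$$

Put $\zeta=\Gamma*h\ge0$. Newton's theorem on spherical means, together with (10) and (14), gives
$$u\ge c\Big(\frac r{\delta+|x|}\Big)^{N-2}-\zeta,\qquad\frac1{|\partial B_s|}\int_{\partial B_s}\zeta\le o(1)\Big(\frac rs\Big)^{N-2}+C(r^2+r^{N-2}).\tag{15}$$

**Step 5: contradiction for $N\ge4$.** By (15) and Step 4, along a subsequence and for a.e. $x$,
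$$\liminf u(rx)\ge c|x|^{2-N},\qquad z_j(rx)\to\bar z_j(0)>0.$$
The right side of (14) is $O(r^N)$. After rescaling, (14) implies
$$\int_{|x|<1}(u^\alpha z_j^{\beta-1})(rx)\,dx+\int_{|x|>1}|x|^{2-N}(u^{\alpha-1}z_j^\beta)(rx)\,dx\le C.$$
Fatou's lemma gives $\int_{\mathbb R^N}|x|^{-\alpha(N-2)}dx<\infty$. This is false for every $\alpha$.

**Step 6: contradiction for $N=3$.** Now (14) says that $\gamma_j\le C\delta$ and $\int_{|y|>r}h/|y|\le Cr$.

Suppose $\alpha<2$. Fix a small $s>0$. By (15) and Chebyshev's inequality, $u\ge r$ on at least half of the annulus $s<|x|<2s$. On this annulus $z_j\ge c$. Hence $\int_{|y|>r}h/|y|\ge cr^{\alpha-1}$, which is not $O(r)$.

Suppose $\beta<2$. On the annulus $R\delta<|x|<2R\delta$ we have $z_j\ge\bar z_j(0)-o(1)-\Gamma*(g_j1_{B_r})$. The mean of the last term over the annulus is at most $C\gamma_j/(R\delta)\le C/R$. For a large fixed $R$ we thus have $z_j\ge\bar z_j(0)/2$ on at least half of the annulus. By Lemma 5, $u\ge c\delta^{-1/2}$ on all but a vanishing fraction of it. Hence $\gamma_j\ge c\delta^{3-\alpha/2}=c\delta^{\beta/2}$, which is not $O(\delta)$. ∎

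## 6. Proof of Theorem A

We work on the manifold
$$X=\{u\in H_k^M:\ \|u_i\|=1\text{ for all }i,\ \Psi(u)<\infty\}.$$
The sublevel sets of $\Psi$ in $X$ are complete, by Lemma 1. Normalize the path of Lemma 3 so that it lies in $X$, and let $u^*$ be its endpoint.

By (5), for small $\tau\in(0,\tau_0)$,
$$\inf_{\{\rho\le\tau\}}\Psi>\max\{\Psi(u^*),\,b_k-\varepsilon\}.$$
Let $c_\tau$ be the infimum of $\max\Psi$ over all paths in $X$ from $\{\rho\le\tau\}$ to $u^*$. Then $c_\tau>\Psi(u^*)$ and $|c_\tau-b_k|\le\varepsilon$.

**Claim.** There are $u_n\in X$ with $\Psi(u_n)\to c_\tau$ such that one of the following holds:

- **(I)** $\liminf\rho(u_n)\ge\tau$ and $\Psi'(u_n)\to0$;
- **(II)** $\rho(u_n)\to\tau$ and $(1-t_n)\Psi'(u_n)+t_n\rho'(u_n)\to0$ for some $t_n\in[0,1]$.

Suppose not. Then for some small $\eta>0$ we have $\|\Psi'\|>\eta$ on
$$Y=\{|\Psi-c_\tau|<2\eta,\ \rho>\tau-2\eta\}.$$
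We may also assume that $u^*\notin Y$, and that on $Y\cap\{\rho<\tau+2\eta\}$ the segment $[\Psi',\rho']$ has distance greater than $\eta$ from $0$. Convex separation and a partition of unity give a locally Lipschitz tangent field $V$ on $Y$ with
$$\|V\|\le1,\qquad\Psi'V<-\eta,\qquad\rho'V<0\ \text{ where }\rho\le\tau+\eta.$$

Multiply $V$ by a cutoff supported in $Y$ and equal to 1 on $\{|\Psi-c_\tau|\le\eta,\ \rho\ge\tau\}$. The resulting flow exists for all positive times. It does not increase $\Psi$, it fixes $u^*$, and it preserves $\{\rho\le\tau\}$.

Apply the flow for time 2 to a path with $\max\Psi\le c_\tau+\eta$. A point that ends in $\{\rho>\tau\}$ has stayed in that set throughout, so it ends with $\Psi\le c_\tau-\eta$. The part of the new path from its last point in $\{\rho\le\tau\}$ onward contradicts the definition of $c_\tau$. This proves the claim.

Put $w_n=s(u_n)u_n\in\mathcal N_k$. By (3), the numbers $s_j(u_n)$ are bounded above and away from zero. Since $\liminf\rho(w_n)\ge\tau$, *every component of the weak limit $\bar w$ is nonzero.*

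**The sequence $w_n$ is admissible.** By scaling and symmetry, the limits in (I) and (II) hold in the dual of the whole space $H^M$. In case (I), we get (6) with $\theta=\sigma=0$.

In case (II), we may assume that $\rho=\rho_i$ for a fixed $i$. With $v=w_{n,i}^+$,
$$\rho_i'(w_n)\varphi=q\rho_i(w_n)\Big(\frac{\int v^{q-1}\varphi_i}{\int v^q}-\frac{\int v^{p-1}\varphi_i}{\int v^p}\Big).$$
If $t_n\to1$, this functional tends to zero. The weak limit $\bar v\ne0$ then satisfies $\bar v^{q-1}/\int\bar v^q=\bar v^{p-1}/\lim\int v^p$. An $H^1$ function with at most two values is constant. So $\bar v$ is constant, $\lim\int v^p=\int\bar v^p$, and $\tau=|\mathbb S^N|^{1-q/p}$. This is false for small $\tau$. Hence we can divide by $1-t_n$, and we obtain (6) with convergent multipliers $\theta_n\to\theta(\tau)$ and $\sigma_n\to\sigma(\tau)$.

**Compactness when $\theta=\lim\theta_n$ is small.** If some component $w_{n,j}$ does not converge strongly, then Lemma 4, $\bar w_j\neq0$ and (3) give
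$$b_k+\varepsilon\ge c_\tau\ge(k+1)e_j(1+\theta/\mu_j)^{-\nu}+m_k^j .$$
At $\theta=0$ the right side is at least $b_k+e_1$. So $w_n$ converges strongly whenever $\theta\le\theta_0$, for some $\theta_0>0$ independent of $\tau$.

**Conclusion.** Suppose that (II) occurs for a sequence $\tau\to0$. Lemma 5, applied to a diagonal sequence, shows that $\theta(\tau)\to0$. By compactness we obtain exact solutions of (6) with $\rho_i=\tau\to0$. This contradicts Proposition 6.

So (I) occurs for small $\tau$, and $w_n$ converges to a critical point of $E$ in $\mathcal N_k$. It is a $G_k$-invariant positive solution with $|E-b_k|\le\varepsilon$. This holds for every $\varepsilon\in(0,e_1)$ and all $k\ge k(\varepsilon)$, so (4) gives the energy expansion. The energy is conformally invariant, so infinitely many of these solutions are inequivalent. ∎

## 7. Proof of Theorem B

Now $N=3$ and $\alpha,\beta\ge2$. For small $\kappa$, the implicit function theorem gives a constant solution on $\mathbb S^3$ close to the positive constant solution for $\kappa=0$. Let $(u,v)=(u_n,v_n)$ be any positive solutions with $\kappa=\kappa_n\to0$. It suffices to show that, along a subsequence, they are Möbius images of these constant solutions.

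Put $Z=u+v$. The first equation reads
$$-\Delta u+Vu=\mu_1u^5,\qquad0\le V=\kappa\alpha u^{\alpha-2}v^\beta\le C\kappa Z^4,$$
and the second has the same form. In particular $u,v>0$.

In this section $d$ is the hyperbolic distance on $\mathbb H$:
$$2\cosh d(a,a')=\frac{\delta^2+\delta'^2+|\xi-\xi'|^2}{\delta\delta'}.$$

We use the scale-invariant Kato norm $|Q|_{\mathcal K}=\sup_x\int|Q(y)||x-y|^{-1}dy$. The inequalities of Hardy, Hölder and Sobolev give
$$|\varphi_1\varphi_2\varphi_3\varphi_4|_{\mathcal K}\le C\prod_i\|\varphi_i\|.\tag{16}$$
Let $\Omega$ be a ball or $\mathbb R^3$, with Green function $\mathcal G$. The 3G inequality [CFZ] states that
$$\mathcal G(x,y)\mathcal G(y,z)\le C\mathcal G(x,z)\big(|x-y|^{-1}+|y-z|^{-1}\big),$$
with an absolute constant. Every positive superharmonic function $\omega$ is an increasing limit of Green potentials. Hence
$$\int_\Omega\mathcal G(x,y)|Q(y)|\omega(y)\,dy\le C|Q|_{\mathcal K}\,\omega(x).\tag{17}$$

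### 7.1. Counting bubbles

In this subsection assume that
$$\sup_n\sup_x\int_{B_1(x)}(u^6+v^6)<\infty.\tag{18}$$
By Caccioppoli's inequality and (F1), $(u,v)$ converges weakly in $H^1_{\rm loc}$, and in $C^1_{\rm loc}$ outside a locally finite set $\Sigma$. The limits $\bar u,\bar v$ solve the uncoupled equations, so each is zero or a multiple of a bubble.

Apply (F2) to $\chi(u-\bar u)$, where $\chi$ is a cutoff equal to 0 or 1 near each point of $\Sigma$. This gives
$$u=\bar u+\mu_1^{-1/4}\sum_jU_{a_j}+o(1)\quad\text{in }H^1_{\rm loc},$$
with a locally finite sum and $\delta_j\to0$. The same holds for $v$. We say that a bubble has *colour* $u$ or $v$ accordingly. The distance between two bubbles of the same colour tends to infinity.

Let $\mathcal I$ index the bubbles, of both colours, whose centres converge to points of $\overline B_1$. Add an uncoloured vertex $a_*=(0,1)$. Let $\mathcal T$ be a spanning tree of least total hyperbolic length on these vertices. We may assume that its combinatorial type does not depend on $n$.

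**Proposition 7.** *No two bubbles of the same colour are joined in $\mathcal T$ by a path with at most two edges.*

*Proof.* Suppose that $a_1,a_2$, both of colour $u$, are so joined.

**Step 1: choice of a neck.** We may assume that the longest edge of the path joins $a_1$ to a vertex $b$, possibly $b=a_2$. Let $g$ be its length and $o$ its midpoint.

Minimality of $\mathcal T$ has two consequences. First, $g\le d(a_1,a_2)\le2g$, so $g\to\infty$. Second, every vertex has distance at least $g$ from $a_1$ or from $b$, and hence distance at least $g/2$ from $o$. The four-point inequality in $\mathbb H$ gives
$$d(a_1,b)+d(o,a_2)\le\max\{d(a_1,o)+d(b,a_2),\ d(a_1,a_2)+d(b,o)\}+C.$$
Therefore
$$d(a_1,o)+d(o,a_2)\le d(a_1,a_2)+C\le2g+C.\tag{19}$$

Write $o=(x_0,r)$ and $\eta=e^{-g/4}$. The point $o$ stays in a bounded Euclidean set, and $x_0\to\bar x\in\overline B_1$. So $d(o,a_*)\ge g/2$ implies $r\le C\eta^2$.

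Rescale by $x\mapsto(x-x_0)/r$, so that $o=(0,1)$. Every vertex now converges to a point of $\partial\mathbb H=\mathbb R^3\cup\{\infty\}$. By (19), the limits of $a_1$ and $a_2$ are distinct. From here on $a_1$ and $a_2$ play symmetric roles. After moving $o$ by a bounded distance, we may thus assume that $a_1\to0$, that $a_2\not\to0$, and that every limit point other than $0$ lies outside $\overline B_{20}$.

Fix $R\ge10$ with $\partial B_R(\bar x)\cap\Sigma=\emptyset$. The original ball $B_R(x_0)$ becomes $\Omega=B_{R/r}$. It may contain finitely many bubbles not indexed by $\mathcal I$. Their original centres stay away from $x_0$. So after rescaling they tend to $\infty$, and $e^{-d(o,a_j)}\le C_Rr$.

Below, $c$ and $C$ are independent of $R$, and $o(\cdot)$ refers to $n\to\infty$ with $R$ fixed.

**Step 2: estimates.** Let $W$ be the sum of $U_{a_*}$ and all the bubbles in $\Omega$. Then $Z\le C_RW+|\varphi|$ in $\Omega$, where $\|\varphi\|\to0$. Hence
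$$-\Delta Z\le C_RW^5+C\varphi^4Z\ \text{ in }\Omega,\qquad Z\le C_RW\ \text{ on }\partial\Omega.$$
Since $\Gamma*W^5\le C_RW$, (16) and (17) give $\sup_\Omega Z/W\le C_R+o(1)\sup_\Omega Z/W$. Thus
$$Z\le C_RW\quad\text{in }\Omega.\tag{20}$$

Every summand $U_a$ of $W$ satisfies $e^{-d(o,a)/2}\le C_R\eta$. Reducing to concentric bubbles by a Möbius map, we also have
$$\int U_a^5U_o\le Ce^{-d(o,a)/2},\qquad\int U_a^4U_o^2\le Ce^{-d(o,a)}.$$
It follows that
$$Z\le C_R\eta\ \text{ on }\{1\le|x|\le10\},\qquad\int_\Omega\frac{Z^5}{1+|y|}\le C_R\eta,\qquad\int_\Omega\frac V{(1+|y|)^2}=o(\eta^2),\qquad|V1_\Omega|_{\mathcal K}=o(1).\tag{21}$$

**Step 3: the Pohozaev identity.** Let $f=\mu_1u^5-Vu$, $A=\int_{B_1}\mu_1u^5$ and $A'=\int_{B_1}Vu$. These do not depend on $R$. Using (21) for one fixed $R$, we get $A+A'\le C\eta$.

Let $h$ be the harmonic function in $\Omega$ equal to $u$ on $\partial\Omega$. Write
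$$u=\mathcal G(f1_{B_{10}})+P-Q,\qquad P=h+\mathcal G(\mu_1u^51_{\Omega\setminus B_{10}}),\qquad Q=\mathcal G(Vu1_{\Omega\setminus B_{10}}).$$
The functions $P,Q$ are positive and harmonic in $B_{10}$. On $B_1$ we have $|\nabla P|\le P/3$, so $DP\asymp P(0)$ there. Likewise $DQ\asymp Q(0)$. Since $h\le C_Rr^{1/2}$, (21) gives $P(0)\le C_R\eta$.

Next we estimate $A'$ and $Q(0)$, using
$$u\le\Gamma*(\mu_1u^51_{B_{10}})+P.$$
The first term on the right is at most $C_R\eta/|y|$ for $|y|\ge10$. By (21), and (17) applied to $P$,
$$A'\le C|V1_\Omega|_{\mathcal K}(A+C_R\eta^5)+CP(0)\int_{B_1}V=o(1)A+o(\eta^3),$$
$$Q(0)\le C_R\eta\int_{\Omega\setminus B_{10}}\frac V{|y|^2}+C|V1_\Omega|_{\mathcal K}P(0)=o(\eta^3)+o(1)P(0).$$

Now compute $\int_{B_1}fDu$. The regular part of $\mathcal G$ satisfies $|D_x(\Gamma-\mathcal G)|\le Cr/R$ on $B_1\times B_1$. So by (1), the sources in $B_1$ contribute at least $-C(A+A')^2r/R\ge-C\eta^4/R$. The sources in $B_{10}\setminus B_1$ contribute at most $C_R\eta^6$ in absolute value. The term $P-Q$ contributes at least $(cA-CA')P(0)-CAQ(0)$. Altogether,
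$$\int_{B_1}(-\Delta u)Du\ge(c-o(1))AP(0)-C\eta^4/R-o(\eta^4).$$

The analogous inequality holds for $v$, and we discard its nonnegative first term. The two left sides add up to $\int_{\partial B_1}F(u,v)\le C_R\eta^6$. Hence
$$AP(0)\le(C/R+o(1))\eta^4.\tag{22}$$

For a lower bound, integrate $u^5$ over the cores $B_{\delta_1}(\xi_1)\subset B_1$ and $B_{\delta_2}(\xi_2)\setminus B_{10}$. The second set lies in $B_{R/(2r)}$, where $\mathcal G(0,y)\ge c/|y|$. This gives
$$A\ge c\delta_1^{1/2}\ge ce^{-d(o,a_1)/2},\qquad P(0)\ge\frac{c\,\delta_2^{1/2}}{\delta_2+|\xi_2|}\ge ce^{-d(o,a_2)/2}.$$
By (19), $AP(0)\ge c\eta^4$. This contradicts (22) when $R$ is large. ∎

There are only two colours. By Proposition 7, each bubble is adjacent to at most one other bubble, and $a_*$ has at most two neighbours. Therefore
$$\#\mathcal I\le4,\qquad\text{and}\qquad\#\mathcal I\le2\ \text{ if }a_*\text{ is a leaf of }\mathcal T.\tag{23}$$

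### 7.2. Each component has exactly one bubble

Fix $\Lambda>6S^{3/2}\max_i\mu_i^{-3/2}$. Suppose that $\int(u^6+v^6)\to\infty$. Translate and dilate so that
$$\sup_x\int_{B_1(x)}(u^6+v^6)=\int_{B_1}(u^6+v^6)=\Lambda.$$
Then (18) holds. By (23), the mass in $B_1$ comes from at most four bubbles and the two weak limits. This contradicts the choice of $\Lambda$.

So $u$ and $v$ are bounded in $D^{1,2}$. They are also bounded away from zero. By (F2), each is asymptotically a nonempty finite sum of bubbles.

Dilate so that all parameters $a_j$ tend to $(0,0)$, and so that their distances to $a_*$ exceed all their mutual distances. Then $a_*$ is a leaf of $\mathcal T$, and (23) gives
$$u=\mu_1^{-1/4}U_a+o(1),\qquad v=\mu_2^{-1/4}U_b+o(1)\qquad\text{in }D^{1,2}.$$
Choose $a$ to minimize the norm of $\varphi=u-\mu_1^{-1/4}U_a$. Then $u$ is orthogonal to the derivatives $\partial_aU_a$.

The proof of (20), applied to $u$ on $\mathbb R^3$, gives $u\le CU_a$. Hence $|\Delta\varphi|\le C(|\varphi|U_a^3+V)U_a$. By (16) and (17), $\varphi/U_a\to0$ uniformly. The same argument applies to $v$.

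### 7.3. Conclusion

Multiply the first equation by $Du$ and integrate over $\mathbb R^3$. The Laplacian and the term $u^5$ contribute zero, so $\int u^{\alpha-1}v^\beta Du=0$. Similarly $\int u^\alpha v^{\beta-1}Dv=0$. Subtracting gives the Kazdan–Warner type identity
$$\int_{\mathbb R^3}u^\alpha v^\beta\,x\cdot\nabla\log(v/u)\,dx=0.\tag{24}$$

**The two bubbles merge.** After a Möbius map, $a=(0,e^{-T})$ and $b=(0,e^T)$ with $T\ge0$. Then $|x|^2Z^4\le C$, so $|x|^2|\Delta\varphi|=o(U_a)$. Interior estimates give $|x||\nabla\varphi|=o(U_a)$, and likewise for $v$. With $t=\log|x|$ we obtain, uniformly,
$$x\cdot\nabla\log(v/u)=\tfrac12\big[\tanh(t+T)-\tanh(t-T)\big]+o(1).$$

In the variable $t$, the measure $u^\alpha v^\beta dx$ has density comparable to $\cosh(t+T)^{-\alpha/2}\cosh(t-T)^{-\beta/2}$. So a fixed fraction of its mass lies in $|t|\le T+1$. The bracket is nonnegative everywhere. If $T$ stays away from zero, it is bounded below by a positive constant on $|t|\le T+1$, contradicting (24). Hence $T\to0$.

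**Local uniqueness.** Dilate so that $a=(0,1)$, and pass to $\mathbb S^3$. Then $u$ and $v$ converge uniformly to the constants $(3/(4\mu_1))^{1/4}$ and $(3/(4\mu_2))^{1/4}$. Moreover, $u$ is orthogonal to the linear functions.

Suppose that $(u,v)$ differs from the constant solution at $\kappa_n$, and let $\epsilon_n\to0$ be the sup norm of the difference. By elliptic estimates, the difference divided by $\epsilon_n$ converges in $C^1$ to a pair $(\phi_1,\phi_2)\ne(0,0)$ with $-\Delta_{\mathbb S^3}\phi_i=3\phi_i$. Thus both $\phi_i$ are linear functions, and orthogonality gives $\phi_1=0$.

The field $\nabla\phi_2$ is a multiple of the dilation field in a suitable stereographic chart. So (24), applied in that chart, gives
$$\int_{\mathbb S^3}u^\alpha v^\beta\,\nabla\phi_2\cdot\nabla\log(v/u)=0.$$
Divide by $\epsilon_n$ and pass to the limit. We get $\int|\nabla\phi_2|^2=0$, so $\phi_2=0$, a contradiction.

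Hence $(u,v)$ is a Möbius image of the constant solution. These images are the pairs $(s_1U_a,s_2U_a)$, $a\in\mathbb H$, with $s_1,s_2$ determined by $\kappa$. They differ only by translations and dilations. ∎
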